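\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pBM}{p_{\mathrm{BM}}}
\renewcommand{\arraystretch}{1.3}

\title{Elliptic Determinantal Processes and the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

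\begin{abstract}
We give a short proof of Katori's theorem that the noncolliding processes
associated with the affine root systems $B_N$, $B_N^\vee$, $C_N$, $C_N^\vee$,
$BC_N$ and $D_N$ are determinantal. No evaluation of an elliptic determinant is
quoted. The determinantal martingale is factorized by Liouville's theorem, and
its normalization is read off from one Taylor coefficient of the heat equation.
The same identity gives the stochastic differential equations of all six
processes.

\medskip\noindent
{\it Mathematics Subject Classification:} 60J65; 60G44; 60B20; 33E05
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A system of moving particles is called \emph{determinantal} if its correlation
functions, at any collection of times, are the minors of one kernel on
space-time. The basic example is the Dyson model of noncolliding Brownian
motions \cite{Dys62}. Katori constructed elliptic analogues of this model,
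first for the affine root system $A_{N-1}$ \cite{Kat15,Kat16} and then for the
other six infinite families \cite{Kat17}. Our aim is to give simple proofs of
the two main theorems of \cite{Kat17}.

The original proof of the determinantal property rests on two substantial
results. One is the set of determinant evaluations of Rosengren and Schlosser
\cite[Proposition~6.1]{RS06}, which are equivalent to the Macdonald identities
\cite{Mac72} and involve an explicit basis of theta functions for each family.
The other is \cite[Theorem~1.3]{Kat14}, proved there by expanding a Fredholm
determinant in cycles. The later description by noncolliding Brownian bridges
\cite{Kat19} also starts from the evaluations of \cite{RS06}. The stochastic
differential equations (SDEs) are obtained in \cite{Kat17}, for three of the six
families, by a separate calculation of several pages with the Weierstrass
functions. We use none of these results. Besides standard stochastic calculus,
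we need only the classical one-variable formulas in Appendix~\ref{sec:app}.

Fix $N\ge2$, $0<r<\infty$, $0<t_*<\infty$, and an initial configuration $\bu$ in
\[
\W=\{\bx\in\R^N\colon 0<x_1<\dots<x_N<\pi r\}.
\]
For each family $R$ we take the following data, where $\vartheta_0$,
$\vartheta_1$ are Jacobi theta functions and $\eta$ is the Dedekind function.
The dependence on $R$ is suppressed in the notation.
\begin{equation}\label{eq:data}
\begin{array}{l|l|l|l|c}
R&\cN&\kappa(v;\tau)&c_0(\tau)&0,\ \pi r\\ \hline
B_N&2N-1&\vartheta_1(v;\tau)&\eta(\tau)^{-N(N-1)}&\mathrm{a,\ r}\\
B_N^\vee&2N&\vartheta_1(2v;2\tau)&\eta(\tau)^{-(N-1)^2}\eta(2\tau)^{-(N-1)}&\mathrm{a,\ a}\\
C_N&2N+2&\vartheta_1(2v;\tau)&\eta(\tau)^{-N(N-1)}&\mathrm{a,\ a}\\
C_N^\vee&2N&\vartheta_1(v;\tau/2)&\eta(\tau)^{-(N-1)^2}\eta(\tau/2)^{-(N-1)}&\mathrm{a,\ r}\\
BC_N&2N+1&\vartheta_1(v;\tau)\vartheta_0(2v;2\tau)&\eta(\tau)^{-N(N-1)}\eta(2\tau)^{-N}&\mathrm{a,\ r}\\
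D_N&2N-2&1&\eta(\tau)^{-N(N-2)}&\mathrm{r,\ r}
\end{array}
\end{equation}
The last column says whether each endpoint of $[0,\pi r]$ is absorbing (a) or
reflecting (r). An endpoint $x$ is absorbing exactly when
$\kappa(x/2\pi r;\tau)=0$. These conditions are left implicit in
\cite[Theorem~1.1]{Kat17} and are listed in \cite{Kat19}. They are no
restriction, since the theorem fails for every other choice
(Section~\ref{sec:remarks}).

For $t\in[0,t_*)$ put $\tau(t)=i\cN(t_*-t)/2\pi r^2$ and
\begin{gather}
\Delta(t,\bx)=\prod_{j=1}^N\kappa\Big(\frac{x_j}{2\pi r};\tau(t)\Big)
\prod_{1\le j<k\le N}\vartheta_1\Big(\frac{x_k-x_j}{2\pi r};\tau(t)\Big)
\vartheta_1\Big(\frac{x_k+x_j}{2\pi r};\tau(t)\Big),\label{eq:Delta}\\
D(t,\bx)=\frac{c_0(\tau(t))\,\Delta(t,\bx)}{c_0(\tau(0))\,\Delta(0,\bu)}.\label{eq:D}
\end{gather}
The function $D(t,\cdot)$ is antisymmetric, and it is positive on $\W$.

Let $\rP_\bu$ be the law of $N$ independent Brownian motions
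$\bB=(B_1,\dots,B_N)$ in $[0,\pi r]$ started at $\bu$. Each is reflected at a
reflecting endpoint and stopped at an absorbing one. We realize them on the
space of continuous paths on $[0,t_*)$, with its canonical filtration $(\cF_t)$.
Attach signs $\epsilon_0$, $\epsilon_1$ to the endpoints $0$, $\pi r$, equal to
$-1$ for absorption and $+1$ for reflection. The transition density of a
particle that has not been absorbed is
\[
p(t,y|x)=\sum_{n\in\Z}(\epsilon_0\epsilon_1)^n
\big\{\pBM(t,y-x+2\pi rn)+\epsilon_0\,\pBM(t,y+x+2\pi rn)\big\},
\]
where $\pBM(t,y)=e^{-y^2/2t}/\sqrt{2\pi t}$ and $\pBM(0,y)=\delta(y)$. Let $T$
be the first time at which two particles meet. The measure to be studied is
\begin{equation}\label{eq:P}
\PP_\bu\big|_{\cF_t}=Z(t)\,\rP_\bu\big|_{\cF_t},\qquad
Z(t)=\one(T>t)\,D(t,\bB(t)),\qquad t\in[0,t_*).
\end{equation}
Under $\PP_\bu$ we write $X_j$ in place of $B_j$.

Given times $0<t_1<\dots<t_L<t_*$ and continuous functions
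$\chi_1,\dots,\chi_L$ on $[0,\pi r]$, consider the signed measure
$\mu=\sum_m\delta_{t_m}\otimes\chi_m(x)\,dx$ on
$S=\{t_1,\dots,t_L\}\times[0,\pi r]$. The process
$\Xi(t)=\sum_j\delta_{X_j(t)}$ is \emph{determinantal with correlation kernel}
$\K$ if, for all such data,
\begin{equation}\label{eq:Fredholm}
\EE_\bu\Bigg[\prod_{m=1}^L\prod_{j=1}^N\{1+\chi_m(X_j(t_m))\}\Bigg]
=\sum_{n\ge0}\frac1{n!}\int_{S^n}\det_{1\le a,b\le n}[\K(\xi_a;\xi_b)]\,
\mu(d\xi_1)\cdots\mu(d\xi_n).
\end{equation}
With $\chi_m=e^{g_m}-1$, this expresses the multi-time Laplace transform as a
Fredholm determinant.

\begin{Theorem}[{Katori \cite[Theorem~1.1]{Kat17}}]\label{thm:1}
For each of the six families and each $\bu\in\W$, formula \eqref{eq:P} defines a
probability measure $\PP_\bu$. Under it, $(\Xi(t))_{t\in[0,t_*)}$ is
determinantal with correlation kernel
\begin{equation}\label{eq:K}
\K(s,x;t,y)=\sum_{j=1}^Np(s,x|u_j)M_j(t,y)-\one(s>t)\,p(s-t,x|y),
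\end{equation}
where
\begin{gather}
M_j(t,z)=\int_\R\Phi_j(z+iy)\,\pBM(t,y)\,dy,\label{eq:M}\\
\Phi_j(z)=\frac{\kappa(z/2\pi r;\tau(0))}{\kappa(u_j/2\pi r;\tau(0))}
\prod_{\ell\ne j}
\frac{\vartheta_1((z-u_\ell)/2\pi r;\tau(0))\,\vartheta_1((z+u_\ell)/2\pi r;\tau(0))}
{\vartheta_1((u_j-u_\ell)/2\pi r;\tau(0))\,\vartheta_1((u_j+u_\ell)/2\pi r;\tau(0))}.
\label{eq:Phi}
\end{gather}
\end{Theorem}

To state the SDEs, put
\[
A(t,x)=\partial_x\log\vartheta_1(x/2\pi r;\tau(t)),\qquad
b(t,x)=\partial_x\log\kappa(x/2\pi r;\tau(t)).
\]

\begin{Theorem}\label{thm:2}
For each of the six families, $\PP_\bu$-almost surely the particles neither
collide nor reach an absorbing endpoint during $[0,t_*)$. They satisfy
\begin{align}
X_j(t)={}&u_j+W_j(t)+\Lambda^0_j(t)-\Lambda^1_j(t)+\int_0^tb(s,X_j(s))\,ds\nonumber\\
&+\sum_{k\ne j}\int_0^t\big\{A(s,X_j(s)-X_k(s))+A(s,X_j(s)+X_k(s))\big\}\,ds,
\label{eq:SDE}
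\end{align}
where $W_1,\dots,W_N$ are independent standard Brownian motions. The reflection
terms $\Lambda_j^0$ and $\Lambda_j^1$ are continuous and nondecreasing, and grow
only when $X_j=0$ and $X_j=\pi r$, respectively. The term belonging to an
absorbing endpoint is zero.
\end{Theorem}

For $B_N$, $C_N$ and $D_N$ we have $b(t,x)=A(t,x)$, $2A(t,2x)$ and $0$,
respectively, and Theorem~\ref{thm:2} is \cite[Theorem~1.2]{Kat17}. The other
three cases were left open in \cite[Section~6]{Kat17}.

Both theorems come from the identity $D(t,\bx)=\det[M_j(t,x_k)]$. The
simplification is that we prove it directly from the integral \eqref{eq:M},
without expanding in a basis. A shift of the integration variable shows that
$M_j(t,\cdot)$ is a theta function with modulus $\tau(t)$. This determines the
determinant up to a function of $t$. The determinant also solves the backward
heat equation, and at $\bx=0$ that equation determines the remaining function.

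Several of the tools have a history. The use of Liouville's theorem is that of
Warnaar \cite{War02} and of \cite[Proposition~3.4]{RS06}. Finding a
$\tau$-dependent constant from the heat equation goes back to the classical proof
of Jacobi's formula for $\vartheta_1'(0)$ \cite[Section~21.41]{WW27}. The heat
equation is related to the Macdonald and Weyl--Kac formulas in
\cite{Feg78,Ber88}, and powers of $\eta$ are obtained as Wronskians in
\cite{Mil04,Gaz19}. Martingales of the form \eqref{eq:M} come from
\cite{KT13,Kat14}, where they are combined with the path switching of Karlin and
McGregor \cite{KM59}. Our last step is the matrix computation by which Tracy and
Widom \cite{TW04} and Johansson \cite{Joh06} prove the Eynard--Mehta theorem
\cite{EM98}; see also \cite{BR05}. Each of these arguments is given in full
where it is used.

Section~\ref{sec:det} proves the identity for $D$. Theorem~\ref{thm:1} is deduced
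in Section~\ref{sec:proof1} and Theorem~\ref{thm:2} in Section~\ref{sec:proof2}.
Section~\ref{sec:remarks} contains remarks on the hypotheses.

\section{Martingale functions and a determinantal equality}\label{sec:det}

Dividing lengths by $2\pi r$ and times by $(2\pi r)^2$ preserves all the
statements above. From now on we therefore assume $2\pi r=1$. The interval is
$[0,1/2]$, and
\[
\tau(t)=2\pi i\cN(t_*-t).
\]

\subsection{Martingale functions}

Let $V_t$ be the space of entire functions $f$ such that, with $\tau=\tau(t)$,
\begin{equation}\label{eq:V}
f(-z)=\epsilon_0f(z),\qquad f(1-z)=\epsilon_1f(z),\qquad
f(z+\tau)=\epsilon_2\,e^{-\pi i\cN(2z+\tau)}f(z).
\end{equation}
Here $\epsilon_2=-1$ for $B_N$, $B_N^\vee$, and $\epsilon_2=1$ otherwise. By
\eqref{eq:quasi}, the product $\vartheta_1(z-x;\tau)\vartheta_1(z+x;\tau)$
satisfies \eqref{eq:V} with all signs $+1$ and with $2$ in place of $\cN$.
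Likewise $\kappa(z;\tau)$ satisfies \eqref{eq:V} with the stated signs and with
$\cN-2(N-1)$ in place of $\cN$. Hence $\Delta(t,\cdot)$ belongs to $V_t$ in each
variable, and $\Phi_j\in V_0$.

\begin{Lemma}\label{lem:M}
For $0\le t<t_*$, the function $M_j(t,\cdot)$ belongs to $V_t$, and
\begin{equation}\label{eq:heat}
\big(\partial_t+\tfrac12\partial_z^2\big)M_j=0,\qquad M_j(0,u_k)=\delta_{jk}.
\end{equation}
Each $M_j(t,B_k(t))$ is a $\rP_\bu$-martingale, bounded on compact subintervals
of $[0,t_*)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:V}, the function $|\Phi_j(z)|\,e^{-(\Im z)^2/2t_*}$ has periods $1$
and $\tau(0)$, so it is bounded. By Cauchy's estimate, every derivative of
$\Phi_j$ is $O\big(e^{(|\Im z|+1)^2/2t_*}\big)$. Thus the integral
$M_j(t,z)=\int\Phi_j(z+i\sqrt t\,y)\,\pBM(1,y)\,dy$ and its $z$-derivatives
converge locally uniformly on $[0,t_*)\times\C$. The heat equation follows from
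$\partial_t\pBM=\frac12\partial_y^2\pBM$ by integrating twice by parts in
\eqref{eq:M}, and it extends to $t=0$ by continuity. Also
$M_j(0,u_k)=\Phi_j(u_k)=\delta_{jk}$.

The first two relations in \eqref{eq:V} pass from $\Phi_j$ to $M_j$ because
$\pBM(t,\cdot)$ is even. For the third, put $a=2\pi\cN$, so that
$\tau(t)=\tau(0)-iat$. The substitution $y\mapsto y+at$ gives
\begin{align*}
M_j(t,z+\tau(t))
&=\int_\R\Phi_j(z+iy+\tau(0))\,e^{-ay-a^2t/2}\,\pBM(t,y)\,dy\\
&=\epsilon_2\,e^{-\pi i\cN(2z+\tau(0))-a^2t/2}M_j(t,z)
=\epsilon_2\,e^{-\pi i\cN(2z+\tau(t))}M_j(t,z).
\end{align*}

Finally, \eqref{eq:V} shows that $\partial_zM_j$ vanishes at a reflecting
endpoint and that $M_j$ vanishes at an absorbing one, for every $t$. So in
It\^o's formula for $M_j(t,B_k(t))$ the reflection terms are zero, and the
process is constant after absorption. Before absorption its drift is zero by
\eqref{eq:heat}. Boundedness follows from the continuity of $M_j$.
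\end{proof}

\subsection{The determinantal martingale-function}

\begin{Proposition}\label{prop:det}
For $0\le t<t_*$ and $\bx\in\C^N$,
\begin{equation}\label{eq:key}
\det_{1\le j,k\le N}[M_j(t,x_k)]=D(t,\bx).
\end{equation}
\end{Proposition}

\begin{proof}
Denote the determinant by $F(t,\bx)$.

\smallskip
\emph{Dependence on $\bx$.} Fix $t$ and distinct $x_2,\dots,x_N\in(0,1/2)$. As
functions of $x_1$, both $F$ and $\Delta$ lie in $V_t$. Hence $F/\Delta$ is an
even elliptic function with periods $1$ and $\tau(t)$. The zeros of $\Delta$ are
simple. Modulo periods they are $\pm x_2,\dots,\pm x_N$ and the zeros of
$\kappa$, and the latter lie in $\frac12(\Z+\tau(t)\Z)$. The quotient has no pole
at $x_k$, where two columns of $F$ agree, and so none at $-x_k$. It is even about
every point of $\frac12(\Z+\tau(t)\Z)$, so it cannot have a simple pole at such a
point. By Liouville's theorem it does not depend on $x_1$. The same holds for the
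other variables. Therefore
\[
F(t,\bx)=C(t)\,\Delta(t,\bx)
\]
on $\W$, and by analyticity on $\C^N$. The factor $C(t)=F(t,\bu)/\Delta(t,\bu)$
is differentiable, and $C(0)=1/\Delta(0,\bu)$. It remains to show that $C(t)$ is
a constant multiple of $c_0(\tau(t))$.

\smallskip
\emph{Dependence on $t$.} Write $\tau=\tau(t)$ and $\eta_c=\eta(c\tau)>0$, and
let a prime denote $d/dt$. By \eqref{eq:thetaheat}, both $\vartheta_0(v;c\tau)$
and $\vartheta_1(v;c\tau)$ are annihilated by
$\partial_t+\frac12c\,\cN\partial_v^2$. This expresses their second Taylor
coefficients through the first ones, which are given in \eqref{eq:null}:
\begin{align*}
\vartheta_1(v;c\tau)&=2\pi\eta_c^3\,v\,
\Big\{1-\frac{v^2}{c\,\cN}(\log\eta_c)'+O(v^4)\Big\},\\
\vartheta_0(2v;2\tau)&=\frac{\eta_1^2}{\eta_2}\,
\Big\{1-\frac{2v^2}{\cN}\Big(\log\frac{\eta_1^2}{\eta_2}\Big)'+O(v^4)\Big\}.
\end{align*}
Insert these in \eqref{eq:Delta}, and use
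$\sum_{j<k}\{(x_k-x_j)^2+(x_k+x_j)^2\}=2(N-1)|\bx|^2$. We get
\begin{equation}\label{eq:Taylor}
F=\mathrm{const}\cdot CG\,h(\bx)\Big\{1-\frac{|\bx|^2}{\cN}(\log H)'+O(|\bx|^4)\Big\},
\qquad h(\bx)=\prod_jx_j^\alpha\prod_{j<k}(x_k^2-x_j^2).
\end{equation}
Here $\alpha=0$ for $D_N$ and $\alpha=1$ otherwise, and $G(t)$, $H(t)$ are listed
in the table below. The polynomial $h$ is homogeneous of degree
$d=N(N-1+\alpha)$.

By \eqref{eq:heat} we have $(\partial_t+\frac12\nabla^2)F=0$. Substitute
\eqref{eq:Taylor}. The terms of degree $d-2$, taken at $t=0$, give $\nabla^2h=0$.
By Euler's relation, then, $\frac12\nabla^2(|\bx|^2h)=(N+2d)h$. The terms of
degree $d$ now give
\[
(CG)'=\gamma\,(\log H)'\,CG,\qquad
\gamma=\frac{N+2d}{\cN}=\frac{N(2N-1+2\alpha)}{\cN}.
\]
So $C$ is a constant multiple of $H^\gamma/G$. The values are as follows, with
$c=2$ for $B_N^\vee$ and $c=1/2$ for $C_N^\vee$.
\[
\begin{array}{l|l|l|l|l}
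R&G&H&H^\gamma&H^\gamma/G\\ \hline
B_N,\ C_N&\eta_1^{3N^2}&\eta_1^{\cN}&\eta_1^{N(2N+1)}&\eta_1^{-N(N-1)}\\
B_N^\vee,\ C_N^\vee&(\eta_1^{N-1}\eta_c)^{3N}&(\eta_1^{N-1}\eta_c)^2
 &(\eta_1^{N-1}\eta_c)^{2N+1}&(\eta_1^{N-1}\eta_c)^{-(N-1)}\\
BC_N&(\eta_1^{3N+2}/\eta_2)^N&\eta_1^{2N+3}/\eta_2^2
 &(\eta_1^{2N+3}/\eta_2^2)^N&(\eta_1^{N-1}\eta_2)^{-N}\\
D_N&\eta_1^{3N(N-1)}&\eta_1^{\cN}&\eta_1^{N(2N-1)}&\eta_1^{-N(N-2)}
\end{array}
\]
The last column is $c_0(\tau(t))$, as given in \eqref{eq:data}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

\emph{The measure.} By Proposition~\ref{prop:det} and Lemma~\ref{lem:M},
$D(t,\bB(t))$ is a signed sum of products of independent martingales. It is
therefore a continuous martingale, and it starts at $1$. It is nonnegative before
$T$, when $\bB$ lies in the closure of $\W$, and it vanishes at $T$. Hence
\begin{equation}\label{eq:stop}
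Z(t)=D(t\wedge T,\bB(t\wedge T))
\end{equation}
is a nonnegative martingale of mean $1$. So \eqref{eq:P} is a consistent family
of probability measures on the canonical filtration. By the extension theorem on
path space \cite[Section~1.3]{SV79}, it comes from a unique probability measure
$\PP_\bu$.

\smallskip
\emph{Reduction to an $N\times N$ determinant.} Put
$Q_k=\prod_m\{1+\chi_m(B_k(t_m))\}$. The left side of \eqref{eq:Fredholm} is
\[
\rE_\bu\big[\one(T>t_L)\,Q_1\cdots Q_N\,D(t_L,\bB(t_L))\big].
\]
On the event $\{T\le t_L\}$, take the lexicographically first pair of particles
that meet at time $T$, and exchange their paths after $T$. By the strong Markov
property this operation preserves $\rP_\bu$. It leaves $T$ and $Q_1\cdots Q_N$
unchanged and reverses the sign of $D(t_L,\bB(t_L))$. Hence the indicator can be
dropped. By \eqref{eq:key} and the independence of the columns, the expectation
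equals $\det\Gamma$, where
\[
\Gamma_{jk}=\rE_\bu\big[Q_k\,M_j(t_L,B_k(t_L))\big].
\]

For $\xi=(s,x)$ and $\xi'=(t,y)$ in $S$, put
\[
U_k(\xi)=p(s,x|u_k),\qquad P(\xi,\xi')=\one(s>t)\,p(s-t,x|y).
\]
Then $\K(\xi;\xi')=\sum_jU_j(\xi)M_j(\xi')-P(\xi,\xi')$. Multiply out the product
$Q_k$. By Lemma~\ref{lem:M}, the term $1$ contributes $\delta_{jk}$ to
$\Gamma_{jk}$. In every other term, the martingale property lets us replace $t_L$
by the last time at which a factor $\chi_m$ occurs. Paths absorbed by that time
contribute nothing, since $M_j$ vanishes on them. The Markov property gives
\begin{equation}\label{eq:Gamma}
\Gamma_{jk}=\delta_{jk}+\sum_{n=1}^L\int_{S^n}
M_j(\xi_n)P(\xi_n,\xi_{n-1})\cdots P(\xi_2,\xi_1)U_k(\xi_1)\,
\mu(d\xi_1)\cdots\mu(d\xi_n).
\end{equation}

\smallskip
\emph{The kernel.} Regard \eqref{eq:Gamma} as the definition of $\Gamma$ for an
arbitrary finite signed measure $\mu$ on $S$. We compare $\det\Gamma$ with the
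right side of \eqref{eq:Fredholm}, degree by degree in $\mu$. On both sides the
part of degree $n$ is the integral against $\mu^{\otimes n}$ of a continuous
function on the compact space $S^n$. By passing to Riemann sums, we may assume
that $\mu$ has finite support.

Then $U$, $M$, $P$ and $\K=UM-P$ are finite matrices, and $\mu$ is a diagonal
matrix. If the support is ordered by time, $P\mu$ is strictly triangular. Thus
$\det(I-P\mu)=1$, and \eqref{eq:Gamma} reads $\Gamma=I+M\mu(I-P\mu)^{-1}U$. Since
$\det(I+YY')=\det(I+Y'Y)$ for rectangular matrices,
\[
\det\Gamma=\det(I-P\mu)\,\det\big(I+(I-P\mu)^{-1}UM\mu\big)=\det(I+\K\mu).
\]
The expansion of $\det(I+\K\mu)$ in principal minors is the right side of
\eqref{eq:Fredholm}. Replacing $\mu$ by its scalar multiples gives the equality
in each degree. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

We use Girsanov's theorem in the following form \cite[Section~VIII.1]{RY99}.
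Suppose that $\PP$ has density $Z(t)$ with respect to $\rP$ on each $\cF_t$, and
that $Z$ is continuous. Then $\PP$-almost surely $Z$ never vanishes. Moreover, if
$Y$ is a continuous $\rP$-local martingale, then
$Y-\int Z^{-1}d\langle Y,Z\rangle$ is a $\PP$-local martingale, and brackets are
the same under both measures.

Our $Z$ vanishes at a collision and when a particle is at an absorbing endpoint.
So under $\PP_\bu$ neither event occurs. Under $\rP_\bu$ we have
$B_j=u_j+Y_j+\Lambda_j^0-\Lambda_j^1$, where the $Y_j$ are independent Brownian
motions, each stopped when its particle is absorbed. By \eqref{eq:stop} and
It\^o's formula, $d\langle Y_j,Z\rangle=\partial_{x_j}D(t,\bB(t))\,dt$ up to the
first collision or absorption. Hence
\[
W_j(t)=Y_j(t)-\int_0^t(\partial_{x_j}\log D)(s,X_1(s),\dots,X_N(s))\,ds
\]
are $\PP_\bu$-local martingales with $\langle W_j,W_k\rangle_t=\delta_{jk}t$. By
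L\'evy's theorem they are independent Brownian motions. Finally, $A(t,\cdot)$ is
odd, so \eqref{eq:Delta} gives
\[
\partial_{x_j}\log D(t,\bx)=b(t,x_j)+\sum_{k\ne j}\{A(t,x_j-x_k)+A(t,x_j+x_k)\}.
\]
This is \eqref{eq:SDE}. \qed

\section{Concluding remarks}\label{sec:remarks}

The boundary conditions in \eqref{eq:data} are the only ones for which
Theorem~\ref{thm:1} holds. Suppose that an endpoint at which $\kappa$ vanishes is
made reflecting. With positive probability, the nearest particle touches it and
all particles are in the interior at a later time $t$, with no collision so far.
On this event $Z$ reaches $0$ and then becomes positive. A nonnegative continuous
martingale cannot do so, and hence \eqref{eq:P} is not consistent. Suppose instead
that an endpoint at which $\kappa$ does not vanish is made absorbing. Then
\eqref{eq:P} gives positive weight to the event that a particle sits at this
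endpoint at time $t>0$. The one-point measure has an atom, so it cannot have the
density $\K(t,x;t,x)$.

In \cite{Kat17} the series in \eqref{eq:Fredholm} is grouped according to the
number $N_m$ of points at time $t_m$, and only the terms with all $N_m\le N$ are
kept. This is the same statement. Indeed, the term indexed by $(N_1,\dots,N_L)$
is homogeneous of degree $N_m$ in $\chi_m$. The left side of \eqref{eq:Fredholm}
has degree at most $N$ in each $\chi_m$, so the other terms are zero. One may
also adjoin the time $0$, with a test function $\chi_0$. Since
$\K(0,x;0,u_k)=\delta(x-u_k)$ and $\K(s,x;0,u_k)=0$ for $s>0$, both sides of
\eqref{eq:Fredholm} are then multiplied by $\prod_k\{1+\chi_0(u_k)\}$.

\appendix
\section{The Jacobi theta functions and the Dedekind function}\label{sec:app}

Let $\Im\tau>0$, and write $q^s=e^{\pi i\tau s}$. We use the following series and
products \cite[Chapter~21]{WW27}:
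\begin{align*}
\vartheta_1(v;\tau)&=i\sum_{n\in\Z}(-1)^nq^{(n-1/2)^2}e^{(2n-1)\pi iv}\\
&=2q^{1/4}\sin(\pi v)\prod_{n\ge1}(1-q^{2n})(1-2q^{2n}\cos2\pi v+q^{4n}),\\
\vartheta_0(v;\tau)&=\sum_{n\in\Z}(-1)^nq^{n^2}e^{2n\pi iv}
=\prod_{n\ge1}(1-q^{2n})(1-2q^{2n-1}\cos2\pi v+q^{4n-2}),\\
\eta(\tau)&=q^{1/12}\prod_{n\ge1}(1-q^{2n}).
\end{align*}
The series show that $\vartheta_1$ is odd and $\vartheta_0$ is even. They also
give, for $\nu=0,1$ and $m\in\Z$,
\begin{gather}
\vartheta_\nu(v+1;\tau)=(-1)^\nu\vartheta_\nu(v;\tau),\qquad
\vartheta_\nu(v+m\tau;\tau)=(-1)^me^{-\pi i(2mv+m^2\tau)}\vartheta_\nu(v;\tau),
\label{eq:quasi}\\
4\pi i\,\partial_\tau\vartheta_\nu=\partial_v^2\vartheta_\nu.\label{eq:thetaheat}
\end{gather}
The products show that all zeros are simple. Those of $\vartheta_1$ form the
lattice $\Z+\tau\Z$, and those of $\vartheta_0$ form $\tau/2+\Z+\tau\Z$. For
purely imaginary $\tau$ we have $\vartheta_1>0$ on $(0,1)$, $\vartheta_0>0$ on
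$\R$, and $\eta>0$. At $v=0$ the products give
\begin{equation}\label{eq:null}
\partial_v\vartheta_1(0;\tau)=2\pi\eta(\tau)^3,\qquad
\vartheta_0(0;2\tau)=\frac{\eta(\tau)^2}{\eta(2\tau)}.
\end{equation}

\end{document}
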